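\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\FP}{\operatorname{FP}}
\newcommand{\HNN}{\operatorname{HNN}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Htop}{H^{\mathrm{top}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{Universal Pro-$p$ Groups of Type $\FP_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct a $2$-generator pro-$p$ group of type $\FP_\infty$ which contains every countably based pro-$p$ group as a closed subgroup. Hence a pro-$p$ group embeds in a pro-$p$ group of type $\FP_\infty$ if and only if it is countably based. This extends to all degrees the embedding theorems of Lubotzky and Wilson (degree $1$) and of Camina and Ershov (degree $2$, $p$ odd), and it is the pro-$p$ counterpart of recent embedding theorems for abstract groups. The construction is an infinite iteration of wreath products and proper amalgamated free products, whose mod $p$ homology we follow in all degrees at once.
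\end{abstract}

\maketitle

\section*{Introduction}

A pro-$p$ group $G$ is of type $\FP_n$, for $n \leq \infty$, if the trivial $\mathbb{Z}_p \llbracket G \rrbracket$-module $\mathbb{Z}_p$ has a projective resolution which is finitely generated in degrees at most $n$. Equivalently, $H_i(G,\mathbb{F}_p)$ is finite for every $i \leq n$; see \cite[Section 4.2]{S-W}. For pro-$p$ groups, types $\FP_1$ and $\FP_2$ are the same as finite generation and finite presentability. Corob Cook \cite{CC1} developed the basic theory of these conditions for profinite groups, including their behaviour under extensions, proper amalgamated free products and proper $\HNN$-extensions. He went on to ask what type $\FP_\infty$ says about the structure of a group, following a question of Kropholler \cite[Open Question 6.12.1]{R-Z} on soluble pro-$p$ groups; see also \cite{CC2}. We determine what it says about the subgroups of an arbitrary pro-$p$ group.

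\begin{mainthm}
For every prime $p$ there is a $2$-generator pro-$p$ group of type $\FP_\infty$ which contains every countably based pro-$p$ group as a closed subgroup.
\end{mainthm}

Subgroups of finitely generated pro-$p$ groups are countably based, so no larger class can be embedded. The theorem does not decide Kropholler's question, since our group is far from soluble.

Such results were known in low degrees. Lubotzky and Wilson \cite{L-W} embedded every countably based pro-$p$ group in a $2$-generator one. Camina \cite{Camina} showed that the Nottingham group contains every countably based pro-$p$ group, and Ershov \cite{Ershov} proved that the Nottingham group is finitely presented for $p$ odd. We know of no published embedding theorem of this kind for type $\FP_3$. For abstract groups, the theorems of Higman \cite{Higman} and Leary \cite{Leary} in degree $2$ have recently been extended to all degrees \cite{B-M, OAI}; in particular every countable group embeds in a group of type $\FP_\infty$ \cite{B-M}. The degree is raised in \cite{B-M} by ascending $\HNN$-extensions. These are not available here, because no closed subgroup of a profinite group is conjugate to a proper subgroup of itself.

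Our method plays two operations against each other. The first is the wreath product with a Sylow $p$-subgroup of $\Sym(p^h)$. It provides $p^h$ commuting copies of a group, but the number of new homology classes in a given degree is only polynomial in $h$. The second is an amalgamation which uses these copies to kill $q$ prescribed families of classes, at the cost of a number of new classes which is polynomial in $\log q$. Together they embed a group in one with far less homology in low degrees. We nest infinitely many such embeddings, so that each class is killed by a layer further out, with finitely many exceptions in each degree.

Several ingredients have well-known models. Amalgamating along the graph of a homomorphism is a variant of Higman's rope trick \cite{Higman}. Our edge groups are modelled on the kernels of Stallings and Bieri \cite{Bieri} and of Bestvina and Brady \cite{B-B}, and their maps to wreath products on the canonical retractions of Haglund and Wise \cite{H-W}. The reduction to two generators is the argument of B.~H.~Neumann and H.~Neumann \cite{N-N}.

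The paper is arranged as follows. Section \ref{wreath} collects the facts we need about wreath products and trees of groups. In Section \ref{cells} we introduce cells, which are standard pieces of homology carried by finite $p$-groups, and which let us control all degrees simultaneously. Section \ref{graph} constructs the edge groups, and Section \ref{remove} uses them to remove cells. In Section \ref{limit} we count cells and pass to the limit. Section \ref{appl} deduces the theorem and its consequences.

\section{Wreath Products and Trees of Groups}
\label{wreath}

Fix a prime $p$, and write $k = \mathbb{F}_p$ and $C_p$ for the cyclic group of order $p$. All groups are pro-$p$, subgroups are closed and homomorphisms are continuous. We write $H_n(G)$ for the profinite vector space $H_n(G,k)$; it commutes with inverse limits of groups. Tensor products of profinite spaces are completed, and permutations of graded tensor factors carry the usual signs. See \cite[Chapter 6]{R-Z} for background.

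A finite tree of groups is \emph{proper} if its vertex groups embed in its pro-$p$ fundamental group $G$. In that case there is an exact sequence
\begin{equation}
\label{tree}
0 \rightarrow \bigoplus_e k \llbracket G/G_e \rrbracket \rightarrow \bigoplus_v k \llbracket G/G_v \rrbracket \rightarrow k \rightarrow 0,
\end{equation}
and hence a Mayer-Vietoris sequence in homology; see \cite[Sections 6.3 and 9.4]{Ribes}.

Suppose a finite $p$-group $\Delta$ acts on a finite set $J$. By Nakaoka's theorem (\cite{Nakaoka}, \cite[Section 5.3]{Evens}) there is an isomorphism
$$H_\ast(S^J \rtimes \Delta) \cong H_\ast(\Delta, H_\ast(S)^{\otimes J}),$$
natural in $S$ and compatible with inclusion and transfer for subgroups of $\Delta$. It extends from finite groups to pro-$p$ groups $S$ by taking inverse limits. In particular
$$H_\ast(S \wr C_p) = D(H_\ast(S)), \quad \text{where } D(H) = H_\ast(C_p, H^{\otimes p}).$$
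Like any functor on graded vector spaces, $D$ preserves injections and surjections, since these split.

Let $E$ be the minimal free resolution of $k$ over $k[C_p]$. Its complex of coinvariants is $W = H_\ast(C_p)$, with zero differential. Write $W = k \oplus \widetilde{W}$, with $\widetilde{W}$ in positive degrees. If $R$ is a free resolution for $\Delta$, then $R \otimes E^{\otimes J}$ is one for $C_p^J \rtimes \Delta$, and its coinvariants $R \otimes_\Delta W^{\otimes J}$ have $R \otimes_\Delta \widetilde{W}^{\otimes J}$ as a direct summand. This gives a direct summand
$$\Htop(\Delta,J) = H_\ast(\Delta, \widetilde{W}^{\otimes J}) \subseteq H_\ast(C_p^J \rtimes \Delta),$$
which lies in degrees at least $|J|$.

\begin{lem}
\label{top}
\begin{enumerate}[(i)]
\item Under the K\"unneth and Nakaoka isomorphisms,
\begin{align*}
\Htop(\Delta \times \Delta', J \sqcup J') &= \Htop(\Delta,J) \otimes \Htop(\Delta',J'), \\
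\Htop(\Delta \wr C_p, J \times C_p) &= D(\Htop(\Delta,J)).
\end{align*}
\item Suppose $\Delta' \leq \Delta$, and $g: C_p^J \rtimes \Delta' \rightarrow S$ is trivial on one of the factors of $C_p^J$. Then $g_\ast \circ \tr$ vanishes on $\Htop(\Delta,J)$, where $\tr$ is the transfer to $C_p^J \rtimes \Delta'$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), use the resolutions $R \otimes R'$ for $\Delta \times \Delta'$ and $E \otimes R^{\otimes p}$ for $\Delta \wr C_p$. For (ii), the transfer maps $\Htop(\Delta,J)$ into $\Htop(\Delta',J)$. The homomorphism $g$ factors through $C_p^{J \setminus J_0} \rtimes \Delta'$ for some $\Delta'$-orbit $J_0$. On homology, the projection to this group applies the augmentation $W \rightarrow k$ to the factors in $J_0$, and this kills $\widetilde{W}$.
\end{proof}

Let $P_h$ be the $h$-fold iterated wreath product of $C_p$, a Sylow $p$-subgroup of $\Sym(p^h)$. Thus the permutational wreath product $S \wr P_h$ is obtained from $S$ by applying $- \wr C_p$ $h$ times. For $n>0$ define
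$$\rho: H_n(S \wr P_h) \rightarrow H_n(S)$$
to be the transfer to the stabiliser of the first coordinate, followed by the projection onto that coordinate. By transitivity of the transfer, $\rho$ is the composite of $h$ maps of the same kind for $- \wr C_p$.

Given $\varphi: \pi \rightarrow S \wr P_h$ and a coordinate $\omega$, let $\pi_\omega$ be the stabiliser of $\omega$ in $\pi$, and $\varphi_\omega: \pi_\omega \rightarrow S$ the $\omega$-component of $\varphi$. The double coset formula gives
\begin{equation}
\label{mackey}
\rho \circ \varphi_\ast = \sum_\omega (\varphi_\omega)_\ast \circ \tr^\pi_{\pi_\omega},
\end{equation}
where $\omega$ runs over representatives of the $\pi$-orbits on the coordinates.

\section{Cells and Framings}
\label{cells}

Consider triples $F = (\Gamma,I,\lambda)$, where $I$ is a finite set, $\Gamma$ is a $p$-subgroup of $\Sym(I)$, and $\lambda: I \rightarrow \{0,1,2,\ldots\}$ is a $\Gamma$-invariant function, whose values we call \emph{labels}. The \emph{size} of $F$ is $|F| = |I|$. We can form products $F \times F'$, acting on $I \sqcup I'$, and wreath products $F \wr C_p$, acting on $I \times C_p$; the labels are inherited. A \emph{type} is a triple which is either empty, or obtained from triples of size $1$ by these two operations. For a type $F$ put
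$$\pi_F = C_p^I \rtimes \Gamma, \qquad H_F = \Htop(\Gamma,I) \subseteq H_\ast(\pi_F),$$
and let $x_i$, $i \in I$, be the standard generators of $C_p^I$. For $F$ empty, $\pi_F = 1$ and $H_F = k$. The labels play no part until Lemma \ref{faithful}.

A \emph{shape} $\cA$ is a family of types $F_\alpha$ indexed by \emph{cells} $\alpha$, such that exactly one cell is empty and there are finitely many cells of each size. The graded space
$$B(\cA) = \bigoplus_\alpha H_{F_\alpha}$$
is then finite in each degree. A \emph{framing} of a group $S$, of shape $\cA$, is a family of homomorphisms $f_\alpha: \pi_{F_\alpha} \rightarrow S$. It defines a map
$$\Theta_S = \sum_\alpha (f_\alpha)_\ast: B(\cA) \rightarrow H_\ast(S).$$
By the \emph{span} of some cells we mean the image of the corresponding summands. A morphism between framed groups of the same shape is a homomorphism commuting with the $f_\alpha$.

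If $S$ and $S'$ are framed, we frame $S \times S'$ by the maps $f_\alpha \times f_{\alpha'}$, of type $F_\alpha \times F_{\alpha'}$. We frame $S \wr C_p$ by the following cells.
\begin{enumerate}[(a)]
\item For each free $C_p$-orbit of $p$-tuples of cells, choose a representative $(\alpha_1,\ldots,\alpha_p)$, and take $f_{\alpha_1} \times \cdots \times f_{\alpha_p}$, mapping to the base group. If just one entry is non-empty, we put that entry first.
\item For each non-empty cell $\alpha$, take $f_\alpha \wr C_p$, of type $F_\alpha \wr C_p$.
\item Take the empty cell, and a cell of size $1$ and label $0$ mapping onto the top group $C_p$.
\end{enumerate}
Expanding $B(\cA)^{\otimes p}$ and using Lemma \ref{top}(i) and $D(k) = k \oplus \widetilde{W}$, we see that the spaces $B$ of these two shapes are $B(\cA) \otimes B(\cA')$ and $D(B(\cA))$, and that
\begin{equation}
\label{theta}
\Theta_{S \times S'} = \Theta_S \otimes \Theta_{S'}, \qquad \Theta_{S \wr C_p} = D(\Theta_S).
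\end{equation}

\begin{lem}
\label{oldnew}
Let $S$ and $R$ be framed groups, with $\Theta_R$ surjective. Put $V = (S \wr P_h) \times R$, and let $\eta: S \rightarrow V$ be the inclusion of the first coordinate. Call a cell of $V$ \emph{old} if it is given by $\eta f_\alpha$ for a non-empty cell $\alpha$ of $S$ in the above constructions, and \emph{new} otherwise. For $n>0$ let $\varrho: H_n(V) \rightarrow H_n(S)$ be the projection to $H_n(S \wr P_h)$ followed by $\rho$.
\begin{enumerate}[(i)]
\item $\varrho \eta_\ast$ is the identity, and $\varrho$ vanishes on the span of the new cells.
\item If $\Theta_S$ is surjective in degrees less than $n$, then $\ker \varrho \subseteq H_n(V)$ is spanned by the new cells.
\end{enumerate}
\end{lem}
\begin{proof}
The factor $R$ is dealt with by the K\"unneth formula, and by induction we may assume $h=1$. Put $H = H_\ast(S)$. The transfer $D(H) \rightarrow H^{\otimes p}$ is the norm on $H_0(C_p,H^{\otimes p})$ and is zero on the higher homology of $C_p$. The projection to the first coordinate kills every tensor having a factor of positive degree in another position. This proves (i). In degree $n$, the space $D(H)$ is the sum of $\eta_\ast H_n(S)$ and the degree $n$ part of $D(H_{<n})$. The latter lies in $\im D(\Theta_S)$, so $H_n(V)$ is spanned by $\eta_\ast H_n(S)$ and the new cells. Now (ii) follows from (i).
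\end{proof}

For $t \in \{0,1,\ldots,\infty\}$, let $B_{<t}(\cA)$ be the sum of those $H_{F_\alpha}$ for which all labels of $F_\alpha$ are less than $t$. We call a framing \emph{faithful below $t$} if $\Theta_S$ is injective on $B_{<t}(\cA)$, and $f_\alpha(x_i)=1$ whenever the point $i$ of $F_\alpha$ has label at least $t$. Every framing of the trivial group is faithful below $0$, and a framing is faithful below $\infty$ precisely when $\Theta_S$ is injective.

\begin{lem}
\label{faithful}
Let $t \geq 1$. If $S$ and $S'$ are faithful below $t$, then so are $S \times S'$ and $S \wr C_p$.
\end{lem}
\begin{proof}
The condition on the $x_i$ is inherited. The spaces $B_{<t}$ of the two new shapes are $B_{<t}(\cA) \otimes B_{<t}(\cA')$ and $D(B_{<t}(\cA))$, so injectivity follows from \eqref{theta}.
\end{proof}

Call a graded subspace $H \subseteq H_\ast(S)$ \emph{cellular} if there are finitely many homomorphisms $\pi_{F_\alpha} \rightarrow S$ inducing an isomorphism $\bigoplus H_{F_\alpha} \rightarrow H$. The constructions above show that if $H \subseteq H_\ast(S)$ and $H' \subseteq H_\ast(S')$ are cellular, so are $H \otimes H' \subseteq H_\ast(S \times S')$ and $D(H) \subseteq H_\ast(S \wr C_p)$. (If there is no empty cell, omit (c).)

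\begin{lem}
\label{colour}
Let $(\Gamma,I,\lambda)$ be a type and $\kappa$ a colouring of $I$. Let $\Gamma_\kappa \leq \Gamma$ be the subgroup preserving the colour of every point, and let $\tau \subseteq I$ be a union of colour classes. Then $\Htop(\Gamma_\kappa,\tau)$ is a cellular subspace of $H_\ast(C_p^\tau \rtimes \Gamma_\kappa)$.
\end{lem}
\begin{proof}
Use induction on the construction of the type. If $|I| \leq 1$ the subspace is $k$ or $\widetilde{W}$. For a product, use Lemma \ref{top}(i). Suppose $\Gamma = \Gamma' \wr C_p$ and $I = I' \times C_p$, so that $\kappa$ consists of colourings $\kappa_1,\ldots,\kappa_p$ of $I'$. If $\Gamma_\kappa$ lies in the base group, it is $\prod_i \Gamma'_{\kappa_i}$ and we are again dealing with a product. Otherwise the $\kappa_i$ are all equivalent under $\Gamma'$, and after conjugating by an element of the base group we may assume they are all equal to some $\kappa'$. Then $\Gamma_\kappa = \Gamma'_{\kappa'} \wr C_p$ and $\tau = \tau' \times C_p$, so $\Htop(\Gamma_\kappa,\tau) = D(\Htop(\Gamma'_{\kappa'},\tau'))$.
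\end{proof}

\section{Kernels in Graph Products}
\label{graph}

Fix a non-empty type $F = (\Gamma,I,\lambda)$ and an integer $r \geq 1$. Write $\pi = \pi_F$, and let $C$ be an elementary abelian group of order $p^r$, written additively. We shall construct a group $K$ with few cells, and an open subgroup $L$ whose homology differs from a summand of that of $K$ only by $p^r-1$ extra copies of $H_F$.

Let $\Sigma$ be the set of proper subsets of $I$, including $\varnothing$. Define a graph with vertex set $I \sqcup \Sigma$ as follows:
\begin{enumerate}[(a)]
\item any two distinct points of $I$ are adjacent;
\item $\sigma, \sigma' \in \Sigma$ are adjacent if one strictly contains the other;
\item $i \in I$ is adjacent to $\sigma \in \Sigma$ if $i \in \sigma$.
\end{enumerate}
Attach to $i$ the group $X_i = \langle x_i \rangle \cong C_p$, and to $\sigma$ a copy $X_\sigma = \{c_\sigma : c \in C\}$ of $C$. Let $X$ be the pro-$p$ graph product, that is, the free pro-$p$ product of the vertex groups modulo the relations that adjacent ones commute. The group $\Gamma$ acts on $X$ by permuting the vertex groups. Put
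$$K = K(F,r) = X \rtimes \Gamma,$$
so that $\pi \leq K$. Define $\chi: K \rightarrow C$ by $\chi(c_\sigma) = c$ and $\chi(\pi) = 0$, and put $L = \ker \chi$. For $c \in C$ we have a homomorphism
$$\iota_c: \pi \rightarrow L, \qquad x \mapsto c_\varnothing \, x \, c_\varnothing^{-1}.$$

\begin{prop}
\label{kernel}
There is a decomposition $H_\ast(K) = U \oplus U'$ with the following properties.
\begin{enumerate}[(i)]
\item $K$ has a framing with $\Theta_K$ bijective and all labels $0$, such that $U$ and $U'$ are each spanned by cells, and the empty cell belongs to $U$. For every $j$ there are at most $(c_\ast r)^{j+1}$ cells of size at most $j$, where $c_\ast$ depends only on $p$ and $|F|$.
\item The composite $H_\ast(L) \rightarrow H_\ast(K) \rightarrow U$ is surjective. Its kernel consists of the elements
\begin{equation}
\label{differences}
\sum_{0 \neq c \in C} \big( (\iota_c)_\ast - (\iota_0)_\ast \big) z_c, \qquad z_c \in H_F,
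\end{equation}
and these map to zero in $H_\ast(K)$.
\end{enumerate}
\end{prop}
\begin{proof}
We first write down a resolution. For each vertex $v$ let $E_v$ be the minimal resolution for $X_v$, namely $E$ or $E^{\otimes r}$, and let $E_v^+$ be its part in positive degrees. For a clique $s$ of the graph, possibly empty, put $X_s = \prod_{v \in s} X_v$. Define
$$Z = \bigoplus_s \, k \llbracket X \rrbracket \otimes_{k[X_s]} \bigotimes_{v \in s} E_v^+ .$$
For each $s$, the sum of the terms indexed by the subsets of $s$ is induced from the complex $\bigotimes_{v \in s} E_v$, and this defines the differential.

We claim that $Z$ is a free resolution of $k$ over $k \llbracket X \rrbracket$. This holds for any finite graph, by induction on the number of vertices. It is clear for a complete graph. Otherwise choose a vertex $v$ not adjacent to all the others. Then $X = X_1 \amalg_{X_0} X_2$, where $X_1$, $X_2$ and $X_0$ are the graph products over the complement, the star and the link of $v$. These groups are retracts of $X$, so the amalgam is proper. Every clique lies in the complement or in the star of $v$. So, if $Z_i$ denotes the complex for $X_i$ induced up to $X$, there is an exact sequence $0 \rightarrow Z_0 \rightarrow Z_1 \oplus Z_2 \rightarrow Z \rightarrow 0$. By induction $Z_i$ is a resolution of $k \llbracket X/X_i \rrbracket$, and the claim follows from \eqref{tree}.

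The group $\Gamma$ acts on $Z$ compatibly with its action on $X$. Hence for a finite $K$-module $M$, the homology $H_\ast(K,M)$ is the hyperhomology of $\Gamma$ with coefficients in the complex $M \otimes_X Z$.

The cliques are the sets $\tau \sqcup \fc$, where $\tau \subseteq I$ and $\fc$ is a chain in $\Sigma$, possibly empty, all of whose members contain $\tau$. Call the clique \emph{coned} if $\tau \in \fc$. For $M=k$ the differential vanishes, and
$$k \otimes_X Z = \bigoplus_{\tau \sqcup \fc} \widetilde{W}^{\otimes \tau} \otimes \widetilde{H}^{\otimes \fc},$$
where $\widetilde{H}$ is the homology of $C$ in positive degrees. Let $U'$ be the summand of $H_\ast(K)$ coming from the coned cliques, and $U$ the summand coming from the others.

(i) The stabiliser $\Gamma_s$ of a clique $s = \tau \sqcup \fc$ fixes each member of $\fc$, because these have different sizes. So it is the stabiliser of a colouring of $I$ for which $\tau$ is a union of colour classes. By Shapiro's lemma, the orbit of $s$ contributes to $H_\ast(K)$ an isomorphic image of
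$$\Htop(\Gamma_s,\tau) \otimes \widetilde{H}^{\otimes \fc} \subseteq H_\ast \Big( (C_p^\tau \rtimes \Gamma_s) \times \prod_{\sigma \in \fc} X_\sigma \Big).$$
The first factor is cellular by Lemma \ref{colour}. The space $\widetilde{H}$ is cellular, with one cell of size $|J|$ for each non-empty $J \subseteq \{1,\ldots,r\}$. This gives the framing, in which we set all labels to $0$. The number of cliques and the number of cells in each $\Htop(\Gamma_s,\tau)$ are bounded in terms of $p$ and $|F|$, and $\widetilde{H}^{\otimes \fc}$ has at most $(r|I|+1)^j$ cells of size at most $j$. The estimate follows.

(ii) We have $H_\ast(L) = H_\ast(K,k[C])$, and the map to $H_\ast(K)$ is induced by the augmentation $k[C] \rightarrow k$. The $x_i$ act trivially on $k[C]$, so there is a decomposition of complexes
$$k[C] \otimes_X Z = \bigoplus_{\tau \subseteq I} \widetilde{W}^{\otimes \tau} \otimes Z(\tau),$$
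where $Z(\tau)$ is the sum of the terms given by the chains $\fc$ whose members contain $\tau$.

Suppose $\tau \neq I$. Then these chains come in pairs $\fc$, $\fc \cup \{\tau\}$, with $\tau \notin \fc$. Filter $Z(\tau)$ by the total degree of the factors $E_\sigma^+$ with $\sigma \neq \tau$. The associated graded complex is
$$\big( k[C] \otimes_{X_\tau} E_\tau \big) \otimes \bigoplus_{\fc \not\ni \tau} \widetilde{H}^{\otimes \fc}.$$
Its first factor is a resolution of $k$, since $\chi$ maps $X_\tau$ isomorphically to $C$. Hence augmentation followed by projection onto the non-coned cliques is a quasi-isomorphism $Z(\tau) \rightarrow \bigoplus_{\fc \not\ni \tau} \widetilde{H}^{\otimes \fc}$. The sum of these maps over all $\tau \neq I$ is $\Gamma$-equivariant.

For $\tau = I$ the only chain is the empty one, and $Z(I) = k[C]$ with trivial $\Gamma$-action. This term contributes $k[C] \otimes H_F$ to $H_\ast(L)$, with $c \otimes z = (\iota_c)_\ast z$. It maps by the augmentation onto the remaining summand $H_F$ of $U$. This proves the first two assertions. The last holds because $\iota_c$ and $\iota_0$ are conjugate in $K$.
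\end{proof}

We fix the framing in (i) once and for all, for each $F$ and $r$. Next we show that the extra copies of $H_F$ can be sent to arbitrary cells of another group, after passing to a wreath product.

\begin{prop}
\label{phi}
Let $h \geq r(2^{|F|}-1)$. Suppose we are given a group $S$ and homomorphisms $g_c: \pi \rightarrow S$ for $c \in C$, with $g_0$ trivial. There is a homomorphism $\varphi: L \rightarrow S \wr P_h$, natural in $(S,(g_c))$, with the following properties.
\begin{enumerate}[(i)]
\item $\rho \, (\varphi \iota_c)_\ast z = (g_c)_\ast z$ for all $c \in C$ and $z \in H_F$.
\item Suppose there is a non-empty $\Gamma$-invariant set $J \subseteq I$ such that $g_c(x_i) = 1$ for all $c \in C$ and $i \in J$. Then each $\varphi \iota_c$ is conjugate to $\varphi \iota_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Omega = C^\Sigma$. The finite $p$-group $\Omega \rtimes \Gamma$ acts on $\Omega$, by translations and by permuting the entries. As $|\Omega| = p^{r(2^{|F|}-1)}$, we may identify $\Omega$ with an initial segment of the $p^h$ coordinates in such a way that this action is by elements of $P_h$ fixing the other coordinates.

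For $i \in I$ define $u_i: \Omega \rightarrow \pi$ by
$$u_i(a) = \begin{cases} x_i & \text{if } a_\sigma = 0 \text{ for all } \sigma \in \Sigma \text{ with } i \notin \sigma, \\ 1 & \text{otherwise.} \end{cases}$$
We define $\Phi: K \rightarrow \pi^\Omega \rtimes (\Omega \rtimes \Gamma)$ by sending $x_i$ to $u_i$, sending $c_\sigma$ to translation by $c$ in the entry $\sigma$, and sending $\gamma \in \Gamma$ to the product of the constant function with value $\gamma \in \pi$ and the permutation $\gamma$. The $u_i$ commute and have order $p$, the translations commute, and $u_i$ is invariant under translation in the entry $\sigma$ when $i \in \sigma$. Conjugation by $\Phi(\gamma)$ takes $u_i$ to $u_{\gamma i}$ and $\Phi(c_\sigma)$ to $\Phi(c_{\gamma\sigma})$. So $\Phi$ is a homomorphism.

Put $\bar{a} = \sum_\sigma a_\sigma \in C$ for $a \in \Omega$. An element $y \in K$ changes $\bar{a}$ by $\chi(y)$, so $L$ preserves $\bar{a}$. Therefore, applying $g_{\bar{a}}$ in the coordinate $a$ turns $\Phi|_L$ into a homomorphism $\varphi: L \rightarrow S \wr P_h$. It is trivial in the coordinates outside $\Omega$, and is clearly natural.

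(i) We apply \eqref{mackey} to $\varphi \iota_c$. Let $b \in \Omega$ have entry $c$ at $\varnothing$ and $0$ elsewhere. Then $\Phi \iota_c(\gamma) = \Phi(\gamma)$, and $\Phi \iota_c(x_i)$ is the function $a \mapsto u_i(a-b)$. So the stabiliser of $a$ in $\pi$ is $C_p^I \rtimes \Gamma_a$. The point $b$ is fixed by $\pi$, and the $b$-component of $\varphi \iota_c$ is $g_c$. If $a \neq b$, choose $\sigma$ with $(a-b)_\sigma \neq 0$, and $i \in I \setminus \sigma$. The $a$-component of $\varphi \iota_c$ is trivial on $x_i$, so it contributes nothing on $H_F$, by Lemma \ref{top}(ii).

(ii) Let $\sigma = I \setminus J \in \Sigma$ and $y = c_\varnothing c_\sigma^{-1} \in L$. Since $c_\sigma$ centralises $C_p^\sigma \rtimes \Gamma$, we have $\iota_c(x) = y x y^{-1}$ for $x$ in this subgroup. For $i \in J$, both $\varphi \iota_c(x_i)$ and $\varphi \iota_0(x_i)$ are trivial. So $\varphi(y)$ conjugates $\varphi \iota_0$ to $\varphi \iota_c$.
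\end{proof}

\section{Removing Cells}
\label{remove}

Let $S$ be a framed group of shape $\cA$, and let $d \geq 0$. We construct a framed group $S^+$ containing $S$, whose shape $\cA^+$ omits the non-empty cells of $\cA$ of size at most $d$.

\emph{Step 1.} Increase every label of $\cA$ by $1$, and form the framed group $S' = S^{p-1}$. Among its cells are $p-1$ \emph{copies} of each non-empty cell of $\cA$, one in each factor. Call a copy a \emph{target} if its size is at most $d$.

\emph{Step 2.} For each isomorphism class of types, the number of targets of that type is divisible by $p-1$. Partition them into \emph{blocks} whose cardinalities have the form $p^r-1$, at each stage taking $r$ as large as possible. If a block $\beta$ has $p^{r_\beta}-1$ members of type $F_\beta$, let $K_\beta = K(F_\beta,r_\beta)$, and let $C_\beta$, $L_\beta$, $U_\beta$ and $U'_\beta$ be as in Section \ref{graph}. Index the members of $\beta$ by the non-zero elements $c \in C_\beta$, and write $g_{\beta,c}: \pi_{F_\beta} \rightarrow S'$ for their homomorphisms. Let $g_{\beta,0}$ be trivial.

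\emph{Step 3.} Let $h$ be the least positive integer with $h \geq r_\beta (2^{|F_\beta|}-1)$ for all $\beta$, and form the framed groups
$$T = S' \wr P_h, \qquad V = T \times \prod_\beta K_\beta.$$
Proposition \ref{phi} gives $\varphi_\beta: L_\beta \rightarrow T$. Let $\psi_\beta: L_\beta \rightarrow V$ be the embedding $y \mapsto (\varphi_\beta(y),y)$.

\emph{Step 4.} Take a second copy $K'_\beta$ of each $K_\beta$. Let $S^+$ be the fundamental group of the tree of groups with central vertex group $V$, joined to each $K'_\beta$ by the edge group $L_\beta$. This is embedded in $V$ by $\psi_\beta$ and in $K'_\beta$ by inclusion. The cells of $S^+$ are the cells of $V$ other than the targets (which we regard as old cells of $V$), together with the cells of each $K'_\beta$ belonging to $U'_\beta$.

All the choices can be made in terms of $\cA$ and $d$ alone. So $S \mapsto S^+$ is a functor from framed groups of shape $\cA$ to framed groups of shape $\cA^+$, and it preserves surjections. We write $\varepsilon_1,\ldots,\varepsilon_{p-1}: S \rightarrow S^+$ for the inclusions of the factors of $S'$, placed in the first coordinate of $T$.

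\begin{lem}
\label{proper}
The tree of groups in Step 4 is proper.
\end{lem}
\begin{proof}
Let $T_0$ be an open normal subgroup of $T$. For each $\beta$ choose an open normal subgroup $N_\beta$ of $K_\beta$ contained in $\varphi_\beta^{-1}(T_0) \leq L_\beta$. Put $\bar{T} = T/T_0$ and $\bar{K} = \prod_\beta K_\beta/N_\beta$. The permutations of $\bar{T} \times \bar{K}$ of the form $(s,x) \mapsto (u(x)s,yx)$, with $u: \bar{K} \rightarrow \bar{T}$ any function and $y \in \bar{K}$, form the finite $p$-group $\bar{T} \wr \bar{K}$. We map $V$ to this group by left multiplication.

Using a transversal, choose $\ell_\beta: K_\beta/N_\beta \rightarrow L_\beta/N_\beta$ with $\ell_\beta(yx) = y\ell_\beta(x)$ for $y \in L_\beta$. Define $\theta_\beta \in \bar{T} \wr \bar{K}$ by
$$\theta_\beta(s,x) = (\varphi_\beta(\ell_\beta(x_\beta))s, \, x).$$
Map $y \in K'_\beta$ to $\theta_\beta y \theta_\beta^{-1}$, where $y$ acts by left multiplication on $\bar{K}$. For $y \in L_\beta$ this permutation is $(s,x) \mapsto (\varphi_\beta(y)s,yx)$, which is the image of $\psi_\beta(y)$. So we obtain a homomorphism $S^+ \rightarrow \bar{T} \wr \bar{K}$, whose kernels on $V$ and $K'_\beta$ are $T_0 \times \prod N_\beta$ and $N_\beta$. These can be made arbitrarily small.
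\end{proof}

We therefore have a Mayer-Vietoris sequence
\begin{align*}
\cdots \rightarrow \bigoplus_\beta H_n(L_\beta) &\xrightarrow{\delta} H_n(V) \oplus \bigoplus_\beta H_n(K'_\beta) \\
&\rightarrow H_n(S^+) \rightarrow \bigoplus_\beta H_{n-1}(L_\beta) \xrightarrow{\delta} \cdots,
\end{align*}
in which $\delta$ is injective in degree $0$. We apply Lemma \ref{oldnew} to $S'$ and $V$, and use its notation $\eta$ and $\varrho$. By Proposition \ref{phi}(i),
\begin{equation}
\label{hit}
\varrho \, (\psi_\beta)_\ast \big( (\iota_c)_\ast - (\iota_0)_\ast \big) z = (g_{\beta,c})_\ast z \qquad \text{for } z \in H_{F_\beta}.
\end{equation}

\begin{prop}
\label{indep}
If $S$ is faithful below $t$, then $S^+$ is faithful below $t+1$. If $\Theta_S$ is injective, then $\delta$ is injective in every degree.
\end{prop}
\begin{proof}
After the labels are increased, $S$ is faithful below $t+1$, and so is each $K_\beta$. By Lemma \ref{faithful}, so are $S'$ and $V$. In particular $S^+$ satisfies the condition on the $x_i$.

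Take an element of $B_{<t+1}(\cA^+)$, of positive degree, which is killed by $\Theta_{S^+}$. It consists of a combination $x$ of cells of $V$ other than targets, and elements $x_\beta \in U'_\beta$. By the Mayer-Vietoris sequence there is some $y = (y_\beta)$ with
$$\delta(y) = (\Theta_V(x), (x_\beta)).$$
The image of $y_\beta$ in $H_\ast(K'_\beta)$ has no component in $U_\beta$. By Proposition \ref{kernel}(ii), $y_\beta$ has the form \eqref{differences} for some $z_{\beta,c} \in H_{F_\beta}$, and $x_\beta = 0$.

Call $\beta$ \emph{deep} if $F_\beta$ has a label which is at least $t+1$. For such a block, Proposition \ref{phi}(ii) applies with $J$ the set of points having such labels. So $\psi_\beta \iota_c$ is conjugate to $\psi_\beta \iota_0$ in $V$, and $(\psi_\beta)_\ast y_\beta = 0$. Now apply $\varrho$ to the equation $\Theta_V(x) = \sum_\beta (\psi_\beta)_\ast y_\beta$. By Lemma \ref{oldnew}(i) and \eqref{hit} we get
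$$\Theta_{S'}(x') = \sum_{\beta \text{ not deep}} \ \sum_{c \neq 0} (g_{\beta,c})_\ast z_{\beta,c},$$
where $x'$ is the part of $x$ supported on the old cells. The left side involves no targets, the right side involves only targets, and all labels occurring are less than $t+1$. Since $S'$ is faithful below $t+1$, it follows that $z_{\beta,c} = 0$ whenever $\beta$ is not deep. Hence $\Theta_V(x) = 0$, and so $x=0$. This proves the first statement.

If $t = \infty$ there are no deep blocks. The same argument, with $x$ and the $x_\beta$ zero, shows that $\delta(y) = 0$ implies $y=0$.
\end{proof}

\begin{prop}
\label{span}
Let $n \geq 1$. Suppose $\Theta_S$ is injective, and is surjective in degrees less than $n$. Then, in degree $n$,
\begin{enumerate}[(i)]
\item $H_n(S^+) = \im \Theta_{S^+} + \sum_i (\varepsilon_i)_\ast H_n(S)$;
\item $(\varepsilon_i)_\ast (\im \Theta_S) \subseteq \im \Theta_{S^+}$ for each $i$.
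\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{theta}, $\Theta_{S'}$ is surjective in degrees less than $n$. So Lemma \ref{oldnew} shows that $H_n(V) = \eta_\ast H_n(S') \oplus \ker \varrho$, and that $\ker \varrho$ is spanned by new cells. New cells are not targets, so $\ker \varrho$ maps into $\im \Theta_{S^+}$.

(i) By Proposition \ref{indep}, $H_n(S^+)$ is the cokernel of $\delta$ in degree $n$. Since $H_\ast(L_\beta)$ maps onto $U_\beta$, this cokernel is spanned by the images of $H_n(V)$ and the $U'_\beta$. It remains to observe that, by the K\"unneth formula, $H_n(S')$ is spanned by the homology of the $p-1$ factors and by cells which are not copies.

(ii) We need only consider targets. Take $z \in H_{F_\beta}$ of degree $n$ and $c \neq 0$, and put $y = ((\iota_c)_\ast - (\iota_0)_\ast)z$. This maps to zero in $H_n(K'_\beta)$, so $(\psi_\beta)_\ast y$ maps to zero in $H_n(S^+)$. By \eqref{hit},
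$$\eta_\ast (g_{\beta,c})_\ast z - (\psi_\beta)_\ast y \in \ker \varrho.$$
So the image of $(g_{\beta,c})_\ast z$ in $H_n(S^+)$ lies in $\im \Theta_{S^+}$.
\end{proof}

\section{Passing to the Limit}
\label{limit}

We want an infinite sequence of groups $S_1, S_2, \ldots$ with $S_m = S_{m+1}^+$. This recursion has no starting point, so we first find suitable shapes by a compactness argument.

Let $n_j(\cA)$ be the number of cells of $\cA$ of size at most $j$; thus $n_0(\cA) = 1$. Call $\cA$ \emph{$d$-bounded} if, for $1 \leq j \leq d$, each cell of size $j$ has all its labels less than $j$.

\begin{lem}
\label{count}
There are constants $a_j$ for $j \geq 1$, and $c_d \geq 2$ for $d \geq 0$, depending only on $p$ and the subscript, with $c_0=2$ and with the following property. Suppose $\cA$ is $d$-bounded, $\cA^+$ is formed with the parameter $d$, and $w \geq c_d(1+\log n_d(\cA))$. Then $\cA^+$ is $d$-bounded, and
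\begin{enumerate}[(i)]
\item $n_j(\cA^+) \leq (w+n_{j-1}(\cA))^{a_j}$ for $1 \leq j \leq d$;
\item $n_j(\cA^+) \leq (w+n_j(\cA))^{a_j}$ for all $j \geq 1$.
\end{enumerate}
\end{lem}
\begin{proof}
A cell of $\cA^+$ of size $j \geq 1$ is either a copy of a cell of $\cA$, or is built from cells of $\cA$ of size less than $j$ and points of label $0$. For $j \leq d$ the copies have been removed. As the labels of $\cA$ were increased by $1$, it follows that $\cA^+$ is $d$-bounded.

The number of isomorphism classes of types of targets is bounded in terms of $d$. In Step 2, each $r_\beta$ is at most $1+\log_p n_d(\cA)$, and for a given type each value of $r$ is used at most $p$ times. So for large enough $c_d$, both $h$ and the number of blocks are at most $w$, and by Proposition \ref{kernel}(i) each $K_\beta$ has at most $w^{j+1}$ cells of size at most $j$, for every $j$. (If $d=0$ there are no blocks and $h=1$.)

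Write $n_j = n_j(\cA)$, and let $\nu_j^{(i)}$ be the number of cells of $S' \wr P_i$ of size at most $j$. Let $j \geq 1$. Apart from the copies, $S'$ has at most $n_{j-1}^{p-1}$ cells of size at most $j$. A wreath product with $C_p$ retains the existing cells, and the additional cells of size at most $j$ correspond to distinct $p$-tuples of cells of size less than $j$. Hence $T$ has at most
$$n_{j-1}^{p-1} + w \, (\nu_{j-1}^{(h)})^p$$
cells of size at most $j$ which are not copies, and at most $(p-1)n_j$ which are. By induction on $j$, it follows that $\nu_j^{(h)}$ is bounded by a polynomial in $w$ and $n_j$ which depends only on $p$ and $j$.

The group $\prod K_\beta$ has at most $(1+w^{j+2})^j$ cells of size at most $j$. So $V$ has at most $\nu_{j-1}^{(h)}(1+w^{j+2})^j$ such cells which do not come from $T$ alone. The $K'_\beta$ contribute at most $w^{j+2}$ more.

Altogether, the number of cells of $\cA^+$ of size at most $j$ which are not copies is bounded by a polynomial in $w$ and $n_{j-1}$ depending only on $p$ and $j$. Both (i) and (ii) follow.
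\end{proof}

\begin{prop}
\label{shapes}
There are integers $d_m \geq 0$ and shapes $\cA_m$, for $m \geq 1$, such that $\cA_m \cong \cA_{m+1}^+$, where $\cA_{m+1}^+$ is formed with the parameter $d_m$.
\end{prop}
\begin{proof}
Put $b_0 = 0$, and choose $b_j$ inductively so that
$$\big(m+1+(m+2)^{b_{j-1}}\big)^{a_j} \leq (m+1)^{b_j} \quad \text{for all } m \geq 1.$$
Choose a non-decreasing sequence $d_m \geq 0$, tending to infinity so slowly that
$$c_{d_m}\big(1+b_{d_m}\log(m+2)\big) \leq m+1 \quad \text{for all } m \geq 1.$$
For each $M$ let $\cA_M^M$ consist of the empty cell alone, and for $m<M$ let $\cA_m^M = (\cA_{m+1}^M)^+$, with parameter $d_m$. By downward induction on $m$, using Lemma \ref{count}(i) with $w=m+1$, the shape $\cA_m^M$ is $d_m$-bounded and
$$n_j(\cA_m^M) \leq (m+1)^{b_j} \quad \text{for } j \leq d_m.$$

Now fix $m$ and $j$, and choose $m' \geq m$ with $d_{m'} \geq j$. Applying Lemma \ref{count}(ii) $m'-m$ times shows that $n_j(\cA_m^M)$ is bounded independently of $M \geq m'$. The labels of the cells of $\cA_m^M$ of size at most $j$ are less than $j+m'-m$. So, up to isomorphism, there are finitely many possibilities for the part of $\cA_m^M$ of size at most $j$. By a diagonal argument there is a sequence of values of $M$ along which this part is eventually constant, for every $m$ and $j$. Let $\cA_m$ be the limiting shape.

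For $j \geq d$, the part of $\cA^+$ of size at most $j$ is determined up to isomorphism by the part of $\cA$ of size at most $j$. Hence the relation $\cA_m^M = (\cA_{m+1}^M)^+$ passes to the limit.
\end{proof}

Fix such shapes, and identifications $\cA_m = \cA_{m+1}^+$. For $N \geq 1$ let $S_N^{(N)}$ be the trivial group with its unique framing of shape $\cA_N$, and for $m<N$ put
$$S_m^{(N)} = (S_{m+1}^{(N)})^+.$$
The map $S_N^{(N+1)} \rightarrow S_N^{(N)} = 1$ is a surjective morphism of framed groups. By functoriality it induces surjective morphisms $S_m^{(N+1)} \rightarrow S_m^{(N)}$ for all $m \leq N$. Define
$$S_m = \varprojlim_N S_m^{(N)},$$
a framed pro-$p$ group of shape $\cA_m$.

We have $S_m = S_{m+1}^+$. Indeed, the construction of $V$ commutes with inverse limits. So a homomorphism from $S_{m+1}^+$ to a finite $p$-group factors through some $(S_{m+1}^{(N)})^+$, and the natural surjection $S_{m+1}^+ \rightarrow S_m$ is injective.

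\begin{thm}
\label{homology}
For every $m$, the map $\Theta_{S_m}: B(\cA_m) \rightarrow H_\ast(S_m)$ is an isomorphism. In particular $S_m$ is of type $\FP_\infty$.
\end{thm}
\begin{proof}
By Proposition \ref{indep} and induction, $S_m^{(m+t)}$ is faithful below $t$. A non-zero element of $B(\cA_m)$ lies in $B_{<t}(\cA_m)$ for some finite $t$, so it has non-zero image in $H_\ast(S_m^{(m+t)})$. Hence $\Theta_{S_m}$ is injective.

We prove surjectivity in degree $n$ by induction on $n$, for all $m$ at once. The case $n=0$ is clear. For $n \geq 1$, Proposition \ref{span} applies to each $S_{m+1}$. Iterating it shows that, for every $N>m$, the space $H_n(S_m)$ is spanned by $\im \Theta_{S_m}$ and the images of $H_n(S_N)$ under the composites $S_N \rightarrow S_m$ of maps $\varepsilon_i$. By naturality, each such composite followed by $S_m \rightarrow S_m^{(N)}$ factors through $S_N^{(N)} = 1$. So $\im \Theta_{S_m}$ and $H_n(S_m)$ have the same image in $H_n(S_m^{(N)})$, for every $N$. As
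$$H_n(S_m) = \varprojlim_N H_n(S_m^{(N)}),$$
the degree $n$ part of $\im \Theta_{S_m}$ is dense in $H_n(S_m)$. It is finite, so it is the whole space.
\end{proof}

\section{Applications}
\label{appl}

Call a pro-$p$ group \emph{universal} if it contains every countably based pro-$p$ group as a closed subgroup.

\begin{prop}
\label{universal}
Every open subgroup of $S_1$ is universal.
\end{prop}
\begin{proof}
By Lemma \ref{proper}, $S_m$ contains $S_{m+1} \wr C_p$. So it contains every $P_h$, and hence every finite $p$-group. In particular, the first two coordinates of the wreath product give an embedding $(e,e'): S_{m+1} \times S_{m+1} \rightarrow S_m$. The image of $S_N$ in $S_1$ under any composite of maps $e$ and $e'$ lies in the kernel of $S_1 \rightarrow S_1^{(N)}$. So an open subgroup of $S_1$ contains a copy of some $S_N$, and it is enough to show that $S_N$ is universal.

For $m>N$, let $R_m$ and $Q_m$ be the images of $S_m$ in $S_N$ under $e \cdots e e'$ and $e \cdots e e$ respectively, and put $Q_N = S_N$. Then $R_{m+1} \times Q_{m+1} \leq Q_m$, and the $Q_m$ converge to $1$. Hence multiplication defines a continuous homomorphism $\prod_{m>N} R_m \rightarrow S_N$. It is injective: an element whose first non-trivial entry is in $R_m$ maps into $R_m \times Q_m$, with that same entry as its first component.

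A countably based pro-$p$ group embeds in a product of countably many finite $p$-groups. Each $R_m \cong S_m$ contains every finite $p$-group, so the result follows.
\end{proof}

\begin{thm}
\label{main}
There is a universal $2$-generator pro-$p$ group of type $\FP_\infty$.
\end{thm}
\begin{proof}
Let $G = S_1$. By Theorem \ref{homology}, $H_1(G)$ is finite and is spanned by the images of finite groups. So $G$ is generated by finitely many elements $g_1,\ldots,g_s$ of finite order, and its closed derived subgroup $G'$ is open.

Choose a power $q$ of $p$ with $q > 2^{s+1}$. In $G \wr \mathbb{Z}/q$, let $G_0$ be the closed subgroup generated by the top group and by the element $u$ of the base group which has $g_i$ in position $2^i$, for $1 \leq i \leq s$, and $1$ elsewhere. Let $u_i \in G_0$ be the shift of $u$ which has $g_i$ in position $0$. A sum of two powers of $2$ determines its summands, so for $i \neq j$ the supports of $u_i$ and $u_j$ can meet only in position $0$. Thus $[u_i,u_j]$ is $[g_i,g_j]$ in position $0$ and is trivial elsewhere. The intersection of $G_0$ with the base group projects onto $G$ in position $0$. So $G_0$ contains $G'$ in that position, and hence contains $(G')^q$.

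It follows that $G_0$ is universal, by Proposition \ref{universal}, and that it shares an open subgroup with $G^q$. Type $\FP_\infty$ is preserved by finite direct products, and holds for a group if and only if it holds for an open subgroup (\cite[Section 3]{CC1}). So $G_0$ is of type $\FP_\infty$.
\end{proof}

\begin{cor}
Let $1 \leq n \leq \infty$. A pro-$p$ group embeds in a pro-$p$ group of type $\FP_n$ if and only if it is countably based.
\end{cor}

\begin{cor}
There is a pro-$p$ group of type $\FP_\infty$ in which every open subgroup contains every finite $p$-group, the free abelian pro-$p$ group of countably infinite rank, and the Nottingham group over $\mathbb{F}_p$. In particular it has infinite virtual cohomological dimension, and its finite subgroups have unbounded rank and unbounded derived length.
\end{cor}

\begin{rem}
Our groups are of type $\FP_\infty$, in the sense of \cite{CC1}, over every commutative profinite ring. Indeed, for a pro-$p$ group $G$ the trivial module $\prod_{\ell \neq p} \mathbb{Z}_\ell$ is a cyclic projective $\hat{\mathbb{Z}} \llbracket G \rrbracket$-module. So type $\FP_\infty$ over $\mathbb{Z}_p$ implies type $\FP_\infty$ over $\hat{\mathbb{Z}}$, and this implies the property over all such rings by \cite[Section 3]{CC1}.
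\end{rem}

Kropholler's question asks whether a soluble pro-$p$ group of type $\FP_\infty$ must have finite rank. By Theorem \ref{main}, every countably based soluble pro-$p$ group is a subgroup of a group of type $\FP_\infty$, so an affirmative answer cannot come from a restriction on the subgroups of such groups. Our construction also uses torsion throughout, which leaves the following question.

\begin{question}
Does every torsion-free countably based pro-$p$ group embed in a torsion-free pro-$p$ group of type $\FP_\infty$?
\end{question}

\begin{thebibliography}{99}

\bibitem{B-M} L. Bartholdi and R. Mikhailov, \emph{Every countable group embeds in a group of type $\FP_n$}, arXiv:2609.37562 (2026).

\bibitem{B-B} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem{Bieri} R. Bieri, \emph{Homological Dimension of Discrete Groups}, Queen Mary College Mathematics Notes, London, 1976.

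\bibitem{Camina} R. Camina, \emph{Subgroups of the Nottingham group}, J. Algebra 196 (1997), 101--113.

\bibitem{CC1} G. Corob Cook, \emph{Bieri-Eckmann criteria for profinite groups}, arXiv:1412.1703 (2014).

\bibitem{CC2} G. Corob Cook, \emph{On profinite groups of type $\FP_\infty$}, arXiv:1412.1876 (2014).

\bibitem{Ershov} M. Ershov, \emph{The Nottingham group is finitely presented}, J. London Math. Soc. (2) 71 (2005), 362--378.

\bibitem{Evens} L. Evens, \emph{The Cohomology of Groups}, Oxford University Press, 1991.

\bibitem{H-W} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{Higman} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961), 455--475.

\bibitem{Leary} I. J. Leary, \emph{Subgroups of almost finitely presented groups}, Math. Ann. 372 (2018), 1383--1391.

\bibitem{L-W} A. Lubotzky and J. S. Wilson, \emph{An embedding theorem for profinite groups}, Arch. Math. 42 (1984), 397--399.

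\bibitem{Nakaoka} M. Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. (2) 73 (1961), 229--257.

\bibitem{N-N} B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 34 (1959), 465--479.

\bibitem{OAI} OpenAI, \emph{A universal group of type $\mathrm{F}_\infty$}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Ribes} L. Ribes, \emph{Profinite Graphs and Groups}, Springer, 2017.

\bibitem{R-Z} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem{S-W} P. Symonds and T. Weigel, \emph{Cohomology of $p$-adic analytic groups}, in: New Horizons in Pro-$p$ Groups, Progr. Math. 184, Birkh\"auser, 2000, 349--410.

\end{thebibliography}

\end{document}
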